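\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Mnat}{$\text{M}^\natural$}
\numberwithin{equation}{section}

\begin{document}

\title{Path metrics and correlation for gross substitutes}
\author{Claude}
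\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two items are negatively correlated up to a factor of $16/\pi^2\approx1.62$ under the Gibbs measure of a gross substitutes function, at every temperature and all prices. In particular, this holds for every valuated matroid. The constant previously available was $2$, which is optimal for general Lorentzian polynomials. The proof places the correlation between two eigenvalues of the exponential distance matrix of a path metric. We obtain this from the Lorentzian property of the square root of the Gibbs weights, and we bound the largest eigenvalue by the isoperimetric inequality in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite set, and give each subset of $E$ a nonnegative weight. Fix distinct elements $i$ and $j$ of $E$. For $X\subseteq\{i,j\}$, write $Z_X$ for the total weight of the subsets whose intersection with $\{i,j\}$ is $X$. We study the inequality
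\begin{equation}\label{eq:R}
Z_\varnothing\, Z_{ij}\le c\, Z_i\, Z_j. \tag{R}
\end{equation}
For a subset drawn with probability proportional to its weight, the case $c=1$ says that the appearances of $i$ and $j$ are negatively correlated. For $c\ge1$, the inequality implies $\Pr(i,j)\le c\Pr(i)\Pr(j)$.

Spanning trees of a graph satisfy \eqref{eq:R} with $c=1$, by Kirchhoff's theory of electrical networks. Seymour and Welsh \cite{SW75} found that bases of a matroid need not. Huh, Schr\"oter, and Wang \cite{HSW22} proved \eqref{eq:R} for all matroids with $c=2$, and asked whether a smaller constant works. Their lower bound of $8/7$ was raised to $4/3$ by Divoux and Wang, as reported in \cite[Section 1.5]{LL26}. More is known for graphs: see \cite{LL26,Pur26} for random forests and \cite{TZ26} for the random-cluster model.

Br\"and\'en and Huh \cite{BH20} extended the bound $c=2$ to all Lorentzian polynomials. Recently, Ardila--Mantilla, Cristancho, Denham, Eur, Huh, and Wang \cite{ACDEHW} showed that the generating polynomials of gross substitutes functions are Lorentzian, so these functions satisfy \eqref{eq:R} with $c=2$ as well. The Lorentzian property of the generating polynomial gives nothing better, because
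\[
2\Big(1-\frac1d\Big)y^d+(x_i+x_j)\,y^{d-1}+x_ix_j\,y^{d-2}
\]
is Lorentzian for every $d\ge2$. Our main result, Theorem~\ref{thm:main}, goes below this barrier:
\begin{quote}
The Gibbs weights of every gross substitutes function satisfy \eqref{eq:R} with $c=16/\pi^2$.
\end{quote}
It follows from two statements. Theorem~\ref{thm:spectral} bounds $Z_\varnothing Z_{ij}$ from above and below by the eigenvalues of a matrix attached to a path metric. Theorem~\ref{thm:path} is a sharp bound for the largest eigenvalue of such a matrix.

We do not determine the best constant in \eqref{eq:R}. It lies between $4/3$ and $16/\pi^2$, and we expect it to be $4/3$. The remainder of this section gives the precise statements.

\subsection{Correlation for \Mnat-concave functions}

A function $\nu\colon2^E\to\R\cup\{-\infty\}$ is \emph{\Mnat-concave} if, whenever $A,B\subseteq E$ and $a\in A\setminus B$, the number $\nu(A)+\nu(B)$ is at most one of
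\[
\nu(A\setminus a)+\nu(B\cup a),\qquad \nu((A\setminus a)\cup b)+\nu((B\setminus b)\cup a)\ \ \text{with $b\in B\setminus A$}.
\]
This condition is equivalent to the gross substitutes property of Kelso and Crawford \cite{KC82,FY03}. Our reference for discrete convex analysis is \cite{Mu03}.

\begin{example}[Valuated matroids]
The valuated matroids of rank $r$ are the \Mnat-concave functions that are finite only on sets of size $r$. For instance, if $A$ is an $r\times n$ matrix of rank $r$ over a field with a non-archimedean absolute value, then $B\mapsto\log\abs{\det A_B}$ is a valuated matroid.
\end{example}

\begin{example}[Assignment valuations]
Take a bipartite graph with real edge weights and with $E$ as one side. The largest weight of a matching that covers exactly the subset $S$ of $E$ is an \Mnat-concave function of $S$.
\end{example}

The \emph{Gibbs weights} of $\nu$ are $q^{-\nu(S)}\prod_{k\in S}w_k$, where $0<q\le1$, the $w_k$ are positive, and $q^\infty=0$. Their logarithm is again \Mnat-concave. We therefore lose nothing by using the weights $e^{\nu(S)}$, and from now on we set
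\[
E'\coloneqq E\setminus\{i,j\},\qquad Z_X\coloneqq\sum_{S\subseteq E'}e^{\nu(S\cup X)}\ \ \text{for $X\subseteq\{i,j\}$}.
\]

\begin{theorem}\label{thm:main}
For any \Mnat-concave function $\nu\colon2^E\to\R\cup\{-\infty\}$ and distinct $i,j\in E$,
\[
Z_\varnothing\,Z_{ij}\le\frac{16}{\pi^2}\,Z_i\,Z_j.
\]
\end{theorem}

In economic terms, the Gibbs measure describes a buyer who chooses a bundle by the logit rule. For a buyer who optimizes exactly, the gross substitutes property says that raising the price of $j$ never lowers the demand for $i$. Theorem~\ref{thm:main} says that a logit buyer retains at least the fraction $\pi^2/16$ of the probability of buying $i$, however far the price of $j$ rises.

The theorem extends to \Mnat-concave functions on the integer lattice \cite[Section 6.1]{Mu03}. There it says that their marginals are log-submodular up to a constant on each unit square.

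\begin{corollary}\label{cor:lattice}
Let $\nu\colon\Z^E\to\R\cup\{-\infty\}$ be \Mnat-concave and finite at only finitely many points. Let $Z(s,t)$ be the sum of $e^{\nu(\alpha)}$ over all $\alpha$ with $\alpha_i=s$ and $\alpha_j=t$. Then
\[
Z(s,t)\,Z(s+1,t+1)\le\frac{16}{\pi^2}\,Z(s+1,t)\,Z(s,t+1)\ \ \text{for all $s,t\in\Z$}.
\]
\end{corollary}

\subsection{A spectral inequality}

Define vectors $\beta$ and $\gamma$, indexed by the subsets of $E'$, by
\[
\beta_S\coloneqq e^{\nu(S\cup i)/2},\qquad\gamma_S\coloneqq e^{\nu(S\cup j)/2}.
\]
Their Euclidean norms satisfy $\norm{\beta}^2=Z_i$ and $\norm{\gamma}^2=Z_j$. For any two nonnegative vectors with the same finite index set, let $K=K(\beta,\gamma)$ be the symmetric matrix with entries
\[
K_{RS}\coloneqq\max(\beta_R\gamma_S,\ \beta_S\gamma_R).
\]

\begin{theorem}\label{thm:spectral}
Let $\nu$ be \Mnat-concave, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $K(\beta,\gamma)$. Then
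\[
\abs{\lambda_k}\le\sqrt{Z_\varnothing\,Z_{ij}}\le\lambda_1\ \ \text{for all $k\ge2$}.
\]
\end{theorem}

This is a tropical counterpart of Jacobi's determinant identity. Suppose that the weights are the squared maximal minors of a real matrix, and let $\beta$ and $\gamma$ be the corresponding signed minors. Jacobi's identity then reads $Z_\varnothing Z_{ij}=Z_iZ_j-\langle\beta,\gamma\rangle^2$. Equivalently, $\sqrt{Z_\varnothing Z_{ij}}$ is both the first and the second singular value of the matrix with entries $\beta_R\gamma_S-\beta_S\gamma_R$. As in that identity, the inner product of $\beta$ and $\gamma$ controls the correlation for \Mnat-concave functions.

\begin{corollary}\label{cor:overlap}
For any \Mnat-concave function $\nu$ and distinct $i,j\in E$,
\[
\abs{\sqrt{Z_\varnothing\,Z_{ij}}-\sqrt{Z_i\,Z_j}}\le\sum_{S\subseteq E'}e^{(\nu(S\cup i)+\nu(S\cup j))/2}.
\]
\end{corollary}

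For a valuated matroid, the sum runs over the pairs of bases that differ by exchanging $i$ and $j$. Thus two elements that are seldom exchangeable have odds ratio close to $1$. Equality holds for the bases of a matroid in which $i$ and $j$ are parallel or lie in different components.

\subsection{An inequality for path metrics}

Put $\delta(S)\coloneqq\nu(S\cup i)-\nu(S\cup j)$ whenever at least one of the two terms is finite. If $\delta(R)$ and $\delta(S)$ are finite, then
\[
K_{RS}=\sqrt{\beta_R\gamma_R}\,\cdot\,e^{\abs{\delta(R)-\delta(S)}/4}\,\cdot\,\sqrt{\beta_S\gamma_S}.
\]
Up to a diagonal scaling, $K$ is therefore the exponential distance matrix of a set of points on a path. The path is the tropical line through $i$ and $j$. In \cite{GP71,ACDEHW}, what matters about a tree matrix is its signature. Here we need the size of its positive eigenvalue.

\begin{theorem}\label{thm:path}
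For any nonnegative vectors $\beta$ and $\gamma$, the largest eigenvalue of $K(\beta,\gamma)$ satisfies
\[
\lambda_1\le\frac4\pi\norm{\beta}\norm{\gamma}.
\]
No smaller number can replace $4/\pi$.
\end{theorem}

To prove Theorem~\ref{thm:spectral}, we write $\nu$ as $\frac12\nu+\frac12\nu$ and dualize one half. We extend both halves by many points on the line through $i$ and $j$, multiply the two generating polynomials, and extract a coefficient. Both polynomials are Lorentzian by the main theorem of \cite{ACDEHW}.

Extracting a coefficient from a product of two Lorentzian polynomials is how Dowling's conjecture was proved in \cite{ACDEHW}; see also \cite{CCLW,Sch26}. Pairing one matroid with the dual of another is familiar from the counting of common bases \cite{AOV21}. Our use of these devices is to pair a function with its own dual, so that the sums that appear are the original partition functions $Z_\varnothing$ and $Z_{ij}$.

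\section{Path metrics}

\subsection{Exponential distance matrices}

In this section, $\beta$ and $\gamma$ are arbitrary vectors in $\R^m_{\ge0}$ and $K=K(\beta,\gamma)$. A \emph{slope} of the pair is a value $\gamma_r/\beta_r\in[0,\infty]$ for an index $r$ with $(\beta_r,\gamma_r)\neq(0,0)$. We prove a refinement of Theorem~\ref{thm:path} that depends on the number of slopes.

We use the classical isoperimetric inequality for polygons. A convex polygon with at most $N$ sides and perimeter $L$ has area at most $\frac{L^2}{4N}\cot\frac\pi N$, and the regular $N$-gon attains this value.

\begin{proposition}\label{prop:polygon}
Suppose that $\beta$ and $\gamma$ are nonzero, with $f$ distinct slopes in $(0,\infty)$ and $g$ distinct slopes in $\{0,\infty\}$. Set $N=4f+2g$. Then $N\ge4$, and the largest eigenvalue of $K$ satisfies
\[
\lambda_1\le\frac4N\cot\Big(\frac\pi N\Big)\norm{\beta}\norm{\gamma}.
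\]
\end{proposition}

\begin{proof}
Since both vectors are nonzero, we have $f\ge1$ or $g=2$, so $N\ge4$. Also $K\ne0$, so $\lambda_1>0$.

Both sides of the inequality are homogeneous of degree one in each of $\beta$ and $\gamma$, so we may assume that $\norm\beta=\norm\gamma=1$. Discard the indices with $\beta_r=\gamma_r=0$, and order the others by increasing slope. Then
\[
K_{rs}=\beta_r\gamma_s\ \ \text{for $r\le s$}.
\]
As $K$ has nonnegative entries, there is a nonnegative unit vector $z$ with $z^\top Kz=\lambda_1$.

Draw the polygonal path that starts at $(0,\sum_rz_r\gamma_r)$ and takes the steps
\[
z_1(\beta_1,-\gamma_1),\quad z_2(\beta_2,-\gamma_2),\quad\ldots,\quad z_m(\beta_m,-\gamma_m)
\]
in this order. It ends at $(\sum_rz_r\beta_r,0)$. Adding the areas of the trapezoids under the steps, we see that the region between the path and the coordinate axes has area
\[
\sum_rz_r\beta_r\Big(\frac12z_r\gamma_r+\sum_{s>r}z_s\gamma_s\Big)=\frac12z^\top Kz.
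\]
By the Cauchy--Schwarz inequality, the length of the path is
\[
\ell=\sum_rz_r\sqrt{\beta_r^2+\gamma_r^2}\le\sqrt{\norm\beta^2+\norm\gamma^2}=\sqrt2.
\]

Reflect the region in both axes. Because the steps become steeper along the path, the union of the four copies is a convex polygon. Its area is $2\lambda_1$ and its perimeter is $4\ell$. Each slope in $(0,\infty)$ contributes at most four sides. Each of the slopes $0$ and $\infty$ contributes at most two, since those steps merge with their mirror images. Hence
\[
2\lambda_1\le\frac{16\ell^2}{4N}\cot\frac\pi N\le\frac8N\cot\frac\pi N.\qedhere
\]
\end{proof}

\begin{restated}{Theorem~\ref{thm:path}}
For any nonnegative vectors $\beta$ and $\gamma$, the largest eigenvalue of $K(\beta,\gamma)$ satisfies $\lambda_1\le\frac4\pi\norm{\beta}\norm{\gamma}$. No smaller number can replace $4/\pi$.
\end{restated}

\begin{proof}
If $\beta$ or $\gamma$ is zero, then $K=0$. Otherwise, apply Proposition~\ref{prop:polygon} and use $\cot\theta<1/\theta$ for $0<\theta<\pi/2$.

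For the second assertion, take
\[
\beta_r=\sqrt{\frac2m}\cos\frac{(2r-1)\pi}{4m},\qquad\gamma_r=\sqrt{\frac2m}\sin\frac{(2r-1)\pi}{4m},\qquad z_r=\frac1{\sqrt m}
\]
for $1\le r\le m$. These are three unit vectors, and the polygon built from them above is a regular $4m$-gon of perimeter $4\sqrt2$. Therefore $\lambda_1\ge z^\top Kz=\frac1m\cot\frac\pi{4m}$, which tends to $4/\pi$.
\end{proof}

\subsection{A rank two upper bound}

The next lemma is needed only for Corollary~\ref{cor:overlap}.

\begin{lemma}\label{lem:ranktwo}
The matrix $\beta\gamma^\top+\gamma\beta^\top-K$ is positive semidefinite.
\end{lemma}

\begin{proof}
Its $rs$ entry is $\min(\beta_r\gamma_s,\beta_s\gamma_r)$, so the rows and columns with $\gamma_r=0$ vanish. For the remaining indices, put $t_r=\beta_r/\gamma_r$. The $rs$ entry is then $\gamma_r\gamma_s\min(t_r,t_s)$. This is the inner product of the functions $\gamma_r\mathbf 1_{[0,t_r]}$ and $\gamma_s\mathbf 1_{[0,t_s]}$ in $L^2(\R)$.
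\end{proof}

\section{Correlation from Lorentzian polynomials}

\subsection{Lorentzian polynomials and discrete convex analysis}

Lorentzian polynomials are homogeneous polynomials with nonnegative coefficients; see \cite{BH20} for the definition. The zero polynomial is Lorentzian, and we regard the constant function $-\infty$ as \Mnat-concave. We need the following facts.

\begin{enumerate}[(L1)]\itemsep4pt
\item The Hessian of a Lorentzian quadratic form has at most one positive eigenvalue \cite[Section 2]{BH20}.
\item Replacing the variables of a Lorentzian polynomial by linear forms with nonnegative coefficients gives a Lorentzian polynomial \cite[Theorem 2.10]{BH20}.
\item A product of Lorentzian polynomials is Lorentzian \cite[Corollary 2.32]{BH20}.
\item The coefficient of any power of one variable in a Lorentzian polynomial is a Lorentzian polynomial in the other variables. This follows by differentiating \cite[Corollary 2.11]{BH20} and then setting that variable to zero.
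\end{enumerate}

We use \cite[Theorem 1.5]{ACDEHW} at the parameter $q=e^{-1/2}$, in the following form.

\begin{theorem}[\cite{ACDEHW}]\label{thm:source}
If $\mu\colon2^V\to\R\cup\{-\infty\}$ is \Mnat-concave, then the polynomial
\[
\sum_{X\subseteq V}e^{\mu(X)/2}\,\x^X\,y^{\abs V-\abs X},\ \ \text{where $\x^X=\prod_{k\in X}x_k$},
\]
is Lorentzian.
\end{theorem}

The following operations on set functions preserve \Mnat-concavity \cite[Section 6.4]{Mu03}. For the first two, this is immediate from the definition.

\begin{enumerate}[(O1)]\itemsep4pt
\item The \emph{dual} $\mu^*(X)\coloneqq\mu(V\setminus X)$.
\item The \emph{contraction} by $C\subseteq V$, which is the function $X\mapsto\mu(X\cup C)$ on the subsets of $V\setminus C$.
\item The \emph{convolution} $(\mu_1\mathbin{\square}\mu_2)(X)\coloneqq\max_{X=X_1\sqcup X_2}\big(\mu_1(X_1)+\mu_2(X_2)\big)$.
\end{enumerate}

These allow us to replace $i$ and $j$ by any collection of points on the line through them. The lemma below is a special case of the standard induction of \Mnat-concave functions through a network \cite[Section 9.6]{Mu03}.

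\begin{lemma}\label{lem:extension}
Let $\nu$ be \Mnat-concave on $2^E$. Let $P$ be a finite set disjoint from $E$, and choose $s_p,t_p\in\R\cup\{-\infty\}$ for each $p\in P$. For $S\subseteq E'$ and $J\subseteq P$, define
\[
\nu^P(S\cup J)\coloneqq
\begin{cases}
\nu(S),&\text{if $J=\varnothing$},\\
\max\big(s_p+\nu(S\cup i),\ t_p+\nu(S\cup j)\big),&\text{if $J=\{p\}$},\\
\max(s_p+t_{p'},\ s_{p'}+t_p)+\nu(S\cup\{i,j\}),&\text{if $J=\{p,p'\}$ with $p\ne p'$},\\
-\infty,&\text{if $\abs J\ge3$}.
\end{cases}
\]
Then $\nu^P$ is \Mnat-concave on the subsets of $E'\cup P$.
\end{lemma}

\begin{proof}
Extend $\nu$ by $-\infty$ to the subsets of $E\cup P$. Define functions $\sigma$ and $\tau$ on these subsets by
\[
\sigma(\{i\})=0,\quad\sigma(\{p\})=s_p,\qquad\tau(\{j\})=0,\quad\tau(\{p\})=t_p\qquad\text{for $p\in P$},
\]
with all other values $-\infty$. A function that is finite only on singletons is \Mnat-concave.

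We evaluate $\nu\mathbin{\square}\sigma\mathbin{\square}\tau$ at $S\cup J\cup\{i,j\}$. In a decomposition of finite value, either $\sigma$ receives $i$, or $\sigma$ receives one element of $J$ and $\nu$ receives $i$. The same holds for $\tau$ and $j$. Every element of $J$ goes to $\sigma$ or $\tau$, and every element of $S$ goes to $\nu$. The maximum over these decompositions is $\nu^P(S\cup J)$. Thus $\nu^P$ is the contraction of $\nu\mathbin{\square}\sigma\mathbin{\square}\tau$ by $\{i,j\}$.
\end{proof}

\subsection{Pairing a function with its dual}

We return to the vectors $\beta,\gamma$ and the matrix $K$ of an \Mnat-concave function $\nu$.

\begin{proposition}\label{prop:signature}
The symmetric matrix
\[
H\coloneqq\begin{bmatrix}Z_{ij}\,K&K^2\\K^2&Z_\varnothing\,K\end{bmatrix}
\]
has at most one positive eigenvalue.
\end{proposition}

\begin{proof}
Write $m=\abs{E'}$. For $S\subseteq E'$, set
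\[
a_S\coloneqq e^{\nu(S\cup\{i,j\})/2},\qquad d_S\coloneqq e^{\nu(S)/2},
\]
so that $\sum_Sa_S^2=Z_{ij}$ and $\sum_Sd_S^2=Z_\varnothing$. Let $u=(u_R)$ and $v=(v_R)$ be variables indexed by the subsets of $E'$. Fix an integer $L\ge2$, and put
\[
P\coloneqq2^{E'}\times\{1,\ldots,L\},\qquad Q_L(u)\coloneqq\frac12u^\top Ku-\frac1{2L}\sum_RK_{RR}\,u_R^2.
\]

We first apply Lemma~\ref{lem:extension} to $\nu$, choosing
\[
s_p=\nu(R\cup j)\ \ \text{and}\ \ t_p=\nu(R\cup i)\ \ \text{for $p=(R,k)$}.
\]
For distinct $p=(R,k)$ and $p'=(R',k')$, this choice gives
\[
e^{\nu^P(S)/2}=d_S,\qquad e^{\nu^P(S\cup p)/2}=K_{RS},\qquad e^{\nu^P(S\cup\{p,p'\})/2}=a_S\,K_{RR'}.
\]
Take the polynomial of Theorem~\ref{thm:source} for $\nu^P$, and substitute $u_R/L$ for the variable $x_{(R,k)}$. The sum of $K_{RR'}u_Ru_{R'}/L^2$ over the two-element subsets $\{p,p'\}$ of $P$ is $Q_L(u)$. By (L2), we obtain the Lorentzian polynomial
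\[
F\coloneqq\sum_{S\subseteq E'}\x^S\,y^{m-\abs S+\abs P-2}\Big(d_S\,y^2+(Ku)_S\,y+a_S\,Q_L(u)\Big).
\]

Next we apply Lemma~\ref{lem:extension} to the dual $\nu^*$, this time choosing
\[
s_p=\nu(R\cup i)\ \ \text{and}\ \ t_p=\nu(R\cup j)\ \ \text{for $p=(R,k)$}.
\]
Write $\overline S=E'\setminus S$. The values of $e^{\nu^*/2}$ at $\overline S$, $\overline S\cup i$, $\overline S\cup j$, and $\overline S\cup\{i,j\}$ are $a_S$, $\gamma_S$, $\beta_S$, and $d_S$, in that order. Hence
\[
e^{(\nu^*)^P(\overline S)/2}=a_S,\qquad e^{(\nu^*)^P(\overline S\cup p)/2}=K_{RS},\qquad e^{(\nu^*)^P(\overline S\cup\{p,p'\})/2}=d_S\,K_{RR'}.
\]
Substituting $v_R/L$ for $x_{(R,k)}$ gives the Lorentzian polynomial
\[
G\coloneqq\sum_{S\subseteq E'}\x^{\overline S}\,y^{\abs S+\abs P-2}\Big(a_S\,y^2+(Kv)_S\,y+d_S\,Q_L(v)\Big).
\]

The product $FG$ is Lorentzian by (L3). A summand of $F$ and a summand of $G$ contribute to the monomial $\x^{E'}$ exactly when they are indexed by the same set $S$. The coefficient of $\x^{E'}y^{m+2\abs P-2}$ in $FG$ is therefore
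\[
\sum_{S\subseteq E'}\Big(a_S^2\,Q_L(u)+(Ku)_S(Kv)_S+d_S^2\,Q_L(v)\Big)
=Z_{ij}\,Q_L(u)+u^\top K^2v+Z_\varnothing\,Q_L(v).
\]
By (L4) and (L1), the Hessian of this quadratic form has at most one positive eigenvalue. The size of the Hessian does not depend on $L$, and it tends to $H$ as $L\to\infty$. The proposition follows from the continuity of eigenvalues.
\end{proof}

\begin{restated}{Theorem~\ref{thm:spectral}}
Let $\nu$ be \Mnat-concave, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $K(\beta,\gamma)$. Then
\[
\abs{\lambda_k}\le\sqrt{Z_\varnothing\,Z_{ij}}\le\lambda_1\ \ \text{for all $k\ge2$}.
\]
\end{restated}

\begin{proof}
Suppose first that $K=0$, so that $\beta=0$ or $\gamma=0$. We must show that $Z_\varnothing Z_{ij}=0$. If not, $\nu$ is finite at some $A\supseteq\{i,j\}$ and at some $B\subseteq E'$. Apply the exchange property to $i\in A\setminus B$. It produces two sets of finite value that meet $\{i,j\}$ in $\{j\}$ and in $\{i\}$. Then $\beta$ and $\gamma$ are both nonzero, a contradiction.

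Now suppose that $K\ne0$. Its entries are nonnegative, so $\lambda_1>0$. In an orthonormal eigenbasis of $K$, the matrix $H$ is the direct sum of the blocks
\[
H_k=\begin{bmatrix}Z_{ij}\,\lambda_k&\lambda_k^2\\\lambda_k^2&Z_\varnothing\,\lambda_k\end{bmatrix},
\qquad\text{with}\quad\det H_k=\lambda_k^2\,\big(Z_\varnothing Z_{ij}-\lambda_k^2\big).
\]
The block $H_1$ is nonzero with nonnegative entries, so it has a positive eigenvalue. By Proposition~\ref{prop:signature}, this is the only positive eigenvalue of $H$.

It follows that $\det H_1\le0$, which gives $Z_\varnothing Z_{ij}\le\lambda_1^2$. It also follows that $H_k$ is negative semidefinite for $k\ge2$. Then $\det H_k\ge0$, which gives $\lambda_k^2\le Z_\varnothing Z_{ij}$.
\end{proof}

\subsection{Correlation inequalities}

\begin{restated}{Theorem~\ref{thm:main}}
For any \Mnat-concave function $\nu\colon2^E\to\R\cup\{-\infty\}$ and distinct $i,j\in E$,
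\[
Z_\varnothing\,Z_{ij}\le\frac{16}{\pi^2}\,Z_i\,Z_j.
\]
\end{restated}

\begin{proof}
By Theorems~\ref{thm:spectral} and~\ref{thm:path},
\[
Z_\varnothing\,Z_{ij}\le\lambda_1^2\le\frac{16}{\pi^2}\norm\beta^2\norm\gamma^2=\frac{16}{\pi^2}\,Z_i\,Z_j.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:finite}
Suppose that $Z_iZ_j>0$, and that $\delta(S)=\nu(S\cup i)-\nu(S\cup j)$ takes $f$ finite values and $g$ infinite values. Proposition~\ref{prop:polygon} then gives \eqref{eq:R} with the smaller constant
\[
c_N=\Big(\frac4N\cot\frac\pi N\Big)^2,\qquad N=4f+2g.
\]
For example, $c_4=1$, so $i$ and $j$ are negatively correlated when $\delta$ is constant. The next value is $c_6=4/3$. For the bases of an ordinary matroid, $N\le8$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:overlap}]
We must show that $\big|\sqrt{Z_\varnothing Z_{ij}}-\norm\beta\norm\gamma\big|\le\langle\beta,\gamma\rangle$. If $\beta$ or $\gamma$ is zero, both sides vanish by Theorem~\ref{thm:spectral}.

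Otherwise, the image of $\beta\gamma^\top+\gamma\beta^\top$ lies in the span of the two vectors $\beta/\norm\beta\pm\gamma/\norm\gamma$, and the matrix multiplies them by $\langle\beta,\gamma\rangle\pm\norm\beta\norm\gamma$. Theorem~\ref{thm:spectral} and Lemma~\ref{lem:ranktwo} give
\[
\sqrt{Z_\varnothing Z_{ij}}\le\lambda_1\le\norm\beta\norm\gamma+\langle\beta,\gamma\rangle.
\]
For the opposite bound, we may assume that $\langle\beta,\gamma\rangle<\norm\beta\norm\gamma$. By Lemma~\ref{lem:ranktwo}, $K$ then has an eigenvalue $\lambda_k\le\langle\beta,\gamma\rangle-\norm\beta\norm\gamma<0$. Necessarily $k\ge2$, and hence
\[
\sqrt{Z_\varnothing Z_{ij}}\ge\abs{\lambda_k}\ge\norm\beta\norm\gamma-\langle\beta,\gamma\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
After a translation, we may assume that $s=t=0$. Replace each $k\in E'$ by a set $E_k$ of $2L$ new elements. For a subset $X$ of $\{i,j\}\cup\bigcup_kE_k$, define $\nu_L(X)\coloneqq\nu(\alpha)$, where
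\[
\alpha_i=\abs{X\cap\{i\}},\qquad\alpha_j=\abs{X\cap\{j\}},\qquad\alpha_k=\abs{X\cap E_k}-L.
\]
The function $\nu_L$ is obtained from $\nu$ by translating, splitting coordinates into sums of coordinates, and restricting to the unit cube. Each of these operations preserves \Mnat-concavity \cite[Sections 6.4 and 9.6]{Mu03}.

A point $\alpha$ with $\alpha_i,\alpha_j\in\{0,1\}$ comes from $\prod_{k\in E'}\binom{2L}{L+\alpha_k}$ sets $X$. The ratio of this number to $\binom{2L}{L}^{\abs{E'}}$ tends to $1$ as $L\to\infty$. Only finitely many $\alpha$ contribute, so Theorem~\ref{thm:main} for $\nu_L$ gives the claim in the limit.
\end{proof}

\subsection{Lower bounds}

The lower bound $4/3$ is due to Divoux and Wang; see \cite[Section 1.5]{LL26}. We include a construction for completeness. It also shows that the constant $c_6$ in Remark~\ref{rem:finite} is optimal.

\begin{example}
Take the parallel connection along $i$ of two copies of the uniform matroid $U_{m,2m+1}$, and let $\M$ be its free extension by $j$. Put $b_k=\binom{2m}{m-k}$. Sorting the bases of $\M$ by how many elements they take from each copy, we find
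\[
Z_\varnothing=2b_0b_1,\qquad Z_{ij}=2b_1b_2,\qquad Z_i=b_1^2,\qquad Z_j=b_1^2+2b_0b_2.
\]
The ratio $Z_\varnothing Z_{ij}/(Z_iZ_j)$ tends to $4/3$ as $m\to\infty$. Since $j$ is free, $\delta$ takes only the values $0$ and $-\infty$, so $N=6$.
\end{example}

Among \Mnat-concave functions on the lattice, the value $4/3$ is attained along a curve.

\begin{example}
Let $0<s\le t$. On the points of $\Z^3$ with $\alpha_i,\alpha_j\in\{0,1\}$ and $\abs{\alpha_j+\alpha_k}\le1$, set
\[
\nu(\alpha_i,\alpha_j,\alpha_k)=\alpha_k\log t-\max(\alpha_i+\alpha_k,0)\log(t/s),
\]
and let $\nu=-\infty$ elsewhere. These are the lattice points of a parallelepiped with edge directions $e_i$, $e_k$, and $e_j-e_k$. The plane $\alpha_i+\alpha_k=0$ cuts it along a lattice parallelogram with edge directions $e_j$ and $e_i-e_k$. Both domains of linearity of $\nu$ are therefore \Mnat-convex, and $\nu$ is \Mnat-concave \cite[Chapter 6]{Mu03}. A direct computation gives
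\[
\frac{Z(0,0)\,Z(1,1)}{Z(1,0)\,Z(0,1)}
=\frac{(1+t+st)^2}{(1+s+s^2)(1+t+t^2)}
=\frac43-\frac{(1+2s-t+st)^2}{3(1+s+s^2)(1+t+t^2)}.
\]
The ratio never exceeds $4/3$, and it equals $4/3$ whenever $0<s<1$ and $t=(1+2s)/(1-s)$.
\end{example}

We know of no \Mnat-concave function with ratio above $4/3$. Since Theorem~\ref{thm:path} is sharp, closing the gap will require information about $\nu$ beyond the upper bound in Theorem~\ref{thm:spectral}.

\end{document}
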